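\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\CW}{\mathfrak{CW}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\md}{\operatorname{-mod}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[On cross-walling functors]{On cross-walling functors and tails of weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
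\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem that the cross-walling (or shuffling) functors
between categories $\mathcal{O}$ of a quantized symplectic resolution are derived
equivalences and compose along reduced sequences of chambers, so that the Deligne groupoid
acts. The composition law is deduced from an elementary observation: an Ext group between
two weight modules vanishes when their weights are far apart. The proof needs no parabolic
induction, no standardly stratified structures and no deformation of the parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a simpler proof of the main theorem of \cite{L}.

We work over $\C$. Consider a conical symplectic resolution $X$, a quantization
$\A_\lambda^\theta$ of $X$, and a torus $T$ that acts on $X$ in a Hamiltonian way with
$X^T$ finite. The tangent weights at the fixed points cut the real span of the
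one-parameter subgroups of $T$ into chambers. To a one-parameter subgroup $\nu$ inside a
chamber, Braden, Licata, Proudfoot and Webster \cite{BLPW} attach a highest weight category
$\OCat_\nu(\A_\lambda^\theta)$. The derived categories $D^b(\OCat_\nu(\A_\lambda^\theta))$
all embed into the derived category of $\A_\lambda^\theta$-modules. Projecting one of them
to another gives the {\it cross-walling} functor $\CW_{\nu\rightarrow\nu'}$, called a
shuffling functor in \cite{BLPW}. For $X=T^*(G/B)$ this construction leads to Irving's
shuffling functors on the BGG category $\mathcal{O}$.

The authors of \cite{BLPW} conjectured, and Losev proved in \cite[Theorem 7.3]{L}, that
$\CW_{\nu\rightarrow\nu'}$ is always an equivalence and that
$\CW_{\nu\rightarrow\nu''}\cong\CW_{\nu'\rightarrow\nu''}\circ\CW_{\nu\rightarrow\nu'}$
if the sequence $\nu,\nu',\nu''$ crosses no wall twice. This is Theorem \ref{Thm:main}
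below. For hypertoric varieties, \cite{hyper}, and for tensor product actions on quiver
varieties, \cite{W}, the functors can be studied through explicit algebras. In general, the
only proof known to us is Losev's. It quantizes the fixed loci of non-generic one-parameter
subgroups, uses them to put standardly stratified structures on the categories
$\mathcal{O}$, and shows that cross-walling respects these structures. The necessary
projectivity and Tor vanishing statements are obtained by varying $\lambda$ along a line,
with the help of results on supports of Harish-Chandra bimodules and on dimensions of
holonomic modules.

Our argument takes place in a single algebra $A$ of global sections. The composition law
reduces to the case $\nu'=\nu+\nu''$. Let $B\subset A$ be the part of non-negative
$\nu'$-degree. For $M\in\OCat_\nu$, consider the {\it tail} $M^{\geqslant r}$, the
$B$-submodule where the $\nu'$-degree is at least $r$. The cone of
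$$A\otimes^L_BM^{\geqslant r}\rightarrow M$$
has cohomology in $\OCat_{\nu'}$. The $\nu$-degrees in $M$ are bounded above, so, as $r$
grows, the weights of the tail go to $+\infty$ for $\nu''=\nu'-\nu$ as well as for $\nu'$.
Hence a given object of $D^b(\OCat_{\nu'})$ or of $D^b(\OCat_{\nu''})$ eventually receives
no morphisms from the tail, and cannot tell $M$ from the cone. The composition law follows.
It implies that all cross-walling functors are equivalences once the long ones,
$\CW_{\nu\rightarrow-\nu}$, are. The latter are handled by duality.

The new ingredient is this proof of the composition law. Passing to tails of graded modules
is familiar from noncommutative projective geometry, \cite{AZ}. The duality argument for the
long functor is Losev's, \cite[Sections 7.3 and 7.5]{L}, except that we replace the Tor
vanishing used there with a version of Wigner's lemma. No result of \cite{L} is assumed.
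What we quote from \cite{BPW,BLPW} is listed in Propositions \ref{Prop:loc} and
\ref{Prop:BLPW}: localization, the highest weight property, and the facts needed to define
the functors. The same results are the starting point of \cite{L}. We do not reprove the
theorems of \cite{L} on standardly stratified structures and on Ringel duality.

Section \ref{S_quant} fixes the setting. In Section \ref{S_O} we recall categories
$\mathcal{O}$ and prove two lemmas on Ext's between weight modules. Section \ref{S_CW}
contains the statement of the theorem and its proof.

\section{Symplectic resolutions and quantizations}\label{S_quant}
\subsection{Torus actions and chambers}\label{SS_chambers}
Let $\rho:X\rightarrow X_0=\operatorname{Spec}\C[X]$ be a conical symplectic resolution.
Thus $X$ is smooth and symplectic, $\rho$ is projective and birational, and there is a
$\C^\times$-action that scales the form with positive weight and contracts $X_0$ to a point
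$o$. We have $H^i(X,\mathcal{O}_X)=0$ for $i>0$. Fix a Hamiltonian action of a torus $T$ on
$X$, commuting with the contracting action, such that $X^T$ is finite. Set
$\tf:=\operatorname{Lie}(T)$.

The {\it walls} in $\Hom(\C^\times,T)\otimes_\Z\R$ are the kernels of the weights of $T$ in
$\bigoplus_{p\in X^T}T_pX$, and the {\it chambers} are the components of their complement.
A one-parameter subgroup $\nu$ is {\it generic} if it lies in a chamber. In this case
$X^{\nu(\C^\times)}=X^T$.

For generic $\nu$, let $Y_\nu\subset X$ and $Y_{0,\nu}\subset X_0$ be the sets of points $x$
such that $\lim_{t\rightarrow0}\nu(t)x$ exists. The set $Y_{0,\nu}$ is cut out by the
functions of positive $\nu$-degree, and it equals $\rho(Y_\nu)$ as $\rho$ is proper and
surjective. We need two standard facts.
\begin{itemize}
\item[(Y1)] $Y_{0,\nu}$ depends only on the chamber of $\nu$. Indeed, the
Bia{\l}ynicki-Birula cell of $p\in X^T$ is $T$-equivariantly isomorphic to the
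$\nu$-positive part of $T_pX$, so every one-parameter subgroup in the chamber contracts it.
\item[(Y2)] The only $\nu(\C^\times)$-fixed point of $X_0$ is $o$. Indeed, by the Borel
fixed point theorem, the fixed locus is $\rho(X^T)$. This set is finite and stable under
the contracting action.
\end{itemize}

\subsection{Quantizations and localization}
Let $\A_\lambda^\theta$ be the filtered quantization of $\mathcal{O}_X$ with period
$\lambda\in H^2(X,\C)$; we keep the superscript $\theta$ to match \cite{L}. Let $\chi$ be
the class of an ample line bundle and set $A:=\Gamma(\A^\theta_{\lambda+n\chi})$, where $n$
is an integer. This is a $\Z_{\geqslant0}$-filtered algebra with $\gr A=\C[X]$. The action
of $T$ lifts to $A$ and gives a grading $A=\bigoplus_\alpha A_\alpha$ by the character
lattice, compatible with the filtration. There is a quantum comoment map, that is, a linear
map $\Phi:\tf\rightarrow A_0$ with
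$$[\Phi(\xi),a]=\langle\alpha,\xi\rangle a,\qquad \xi\in\tf,\ a\in A_\alpha.$$
We write $A\md$ for the category of finitely generated modules and $D(A)$ for the derived
category of all modules. The latter contains $D^b(A\md)$ as a full subcategory.

The next result is \cite[Corollary B.1 and Section 5.1]{BPW}.

\begin{Prop}\label{Prop:loc}
Tensoring with a quantized line bundle gives an equivalence
$\Coh(\A_\lambda^\theta)\cong\Coh(\A^\theta_{\lambda+n\chi})$. For $n\gg0$, the global
section functor $\Gamma:\Coh(\A^\theta_{\lambda+n\chi})\rightarrow A\md$ is an equivalence
with quasi-inverse $\Loc=\A^\theta_{\lambda+n\chi}\otimes_A\bullet$.
\end{Prop}

From now on $n\gg0$. We include a proof of the following well-known consequence.

\begin{Lem}\label{Lem:gldim}
The Noetherian algebra $A$ has finite global dimension.
\end{Lem}
\begin{proof}
Cover $X$ by $k$ affine open $\C^\times$-stable subsets. For an intersection $U$ of some of
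them, the algebra $A_U:=\Gamma(U,\A^\theta_{\lambda+n\chi})$ has a complete and separated
filtration with $\gr A_U=\C[U]$. So its global dimension is at most $\dim X$. The functor
$A_U\otimes_A\bullet=\Gamma(U,\Loc\bullet)$ is exact on $A\md$, so $A_U$ is a flat right
$A$-module. Hence, for an $A$-module $M$, an $A_U$-module $L$ and $i>\dim X$, we have
$\Ext^i_A(M,L)=\Ext^i_{A_U}(A_U\otimes_AM,L)=0$.

The augmented \v{C}ech complex $0\rightarrow A\rightarrow\bigoplus A_U\rightarrow\cdots$ is
exact because its associated graded is. It is bounded and consists of flat right modules,
so it stays exact after tensoring with any $A$-module $N$. Therefore $\Ext^i_A(M,N)=0$ for
$i\geqslant\dim X+k$.
\end{proof}

\section{Categories $\mathcal{O}$ and weight modules}\label{S_O}
The definitions and lemmas of this section also apply to $A^{opp}$, taken with the same
grading and with the comoment map $-\Phi$.

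\subsection{Graded modules and their tails}
Let $B\subset A$ be a graded subalgebra containing $\Phi(\tf)$. By a {\it graded}
$B$-module we mean a module $M=\bigoplus_{\alpha\in\tf^*}M_\alpha$ with
$B_\beta M_\alpha\subset M_{\alpha+\beta}$. Its {\it weights} are the $\alpha$ with
$M_\alpha\neq0$. A {\it weight module} is a $B$-module on which $\Phi(\tf)$ acts locally
finitely. Unless another grading is given, we grade it by the generalized eigenspaces of
$\Phi(\tf)$.

For a one-parameter subgroup $\nu$, a graded space $M$ and $r\in\R$, set
$$\deg_\nu\alpha:=\operatorname{Re}\langle\alpha,\nu\rangle,\qquad
M^{\geqslant r,\nu}:=\bigoplus_{\deg_\nu\alpha\geqslant r}M_\alpha.$$
We call $M$ {\it $\nu$-bounded} if $M^{\geqslant r,\nu}=0$ for $r\gg0$. The following lemma
is standard, compare to \cite[Lemma 3.1.2]{GL}.

\begin{Lem}\label{Lem:noeth}
Let $B=A^{\geqslant0,\nu}$. The algebras $B$ and $B\otimes B^{opp}$ are Noetherian. If $M$
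is a finitely generated graded $A$-module, then each $M^{\geqslant r,\nu}$ is finitely
generated over $B$.
\end{Lem}
\begin{proof}
Extend the $\nu$-grading of $\C[X]$ to $\C[X][t]$ by $\deg t=-1$. Setting $t=1$ identifies
the component of degree $k$ with $\C[X]^{\geqslant k,\nu}=\gr A^{\geqslant k,\nu}$. By
Hilbert's theorem on invariants, the component of degree $0$ is a finitely generated
algebra, and every component is a finitely generated module over it. So $B$ and
$B\otimes B^{opp}$ are Noetherian, and every $A^{\geqslant k,\nu}$ is finitely generated
over $B$. It remains to write $M$ as a quotient of a graded free module of finite rank.
\end{proof}

\subsection{Categories $\mathcal{O}$}
Let $\nu$ be generic. As in \cite{BLPW}, the category $\OCat_\nu=\OCat_\nu(A)$ is the Serre
subcategory of $A\md$ formed by the modules with a locally finite action of
$A^{\geqslant0,\nu}$. Its objects are weight modules. For $M\in A\md$, let
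$\Supp M\subset X_0$ be the support of $\gr M$ for a good filtration.

\begin{Lem}\label{Lem:O}
For a finitely generated graded $A$-module $M$, the following conditions are equivalent:
\begin{enumerate}
\item $M\in\OCat_\nu$;
\item $\dim M^{\geqslant r,\nu}<\infty$ for all $r$;
\item $M$ is $\nu$-bounded;
\item $\Supp M\subset Y_{0,\nu}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Lemma \ref{Lem:noeth} shows that (1) is equivalent to (2), and (2) clearly implies (3).
Choose a good filtration of $M$ by graded subspaces. Under (3), homogeneous functions of
positive $\nu$-degree act nilpotently on $\gr M$, which gives (4).

Assume (4). Choose finitely many $T$-homogeneous generators of $\C[X]$ vanishing at $o$.
Those of positive $\nu$-degree vanish on $Y_{0,\nu}$. By (Y2), so do those of $\nu$-degree
zero. All these generators act nilpotently on $\gr M$. So $\gr M$ is finitely generated over
the subalgebra generated by the remaining ones, which have negative $\nu$-degree. This
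gives (2).
\end{proof}

By (Y1) and the lemma, $\OCat_\nu$ depends only on the chamber of $\nu$. In particular, one
value of $n$ serves all $\nu$ in the next proposition. The category
$\OCat_\nu(\A_\lambda^\theta)$ appearing there consists of the coherent modules that are
supported on $Y_\nu$ and have a good filtration stable under the quantum Hamiltonian of
$\nu$, \cite[Section 3.3]{BLPW}.

\begin{Prop}\label{Prop:BLPW}
For $n\gg0$ and all generic $\nu$, the following statements hold.
\begin{enumerate}
\item The equivalence $\Coh(\A_\lambda^\theta)\cong A\md$ of Proposition \ref{Prop:loc}
identifies $\OCat_\nu(\A_\lambda^\theta)$ with $\OCat_\nu$.
\item The category $\OCat_\nu$ is highest weight. In particular, it is equivalent to the
category of finite dimensional modules over a finite dimensional algebra of finite global
dimension.
\item The functor $\iota_\nu:D^b(\OCat_\nu)\rightarrow D^b(A\md)$ is fully faithful.
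\item The image of $\iota_\nu$ lies in the subcategory $D^b_{hol}(A\md)$ of complexes with
holonomic cohomology, and $\iota_\nu$ has a left adjoint
$\iota_\nu^!:D^b_{hol}(A\md)\rightarrow D^b(\OCat_\nu)$.
\end{enumerate}
\end{Prop}

These are results of \cite{BLPW}: see Lemma 3.17 and Corollary 3.19 there for (1), Theorem
5.12 for (2), Corollary 5.13 for (3), and Section 8.2 for (4). Using (1) and (3), we
identify $D^b(\OCat_\nu(\A_\lambda^\theta))$ and $D^b(\OCat_\nu)$ with the full subcategory
$\Dc_\nu\subset D(A)$ of complexes whose cohomology is bounded and lies in $\OCat_\nu$.

\subsection{Ext's between weight modules}
Let $\ext^i_B$ denote Ext in the category of graded $B$-modules and degree preserving maps.
For a graded module $L$, the product $\widehat{L}:=\prod_\alpha L_\alpha$ is a $B$-module
containing $L$. Our first statement is a form of Wigner's lemma, see \cite[Chapter I]{BW}.

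\begin{Lem}\label{Lem:Wigner}
Let $B$ be $A$ or $A^{\geqslant0,\nu}$. Let $K,L$ be weight $B$-modules, with $K$ finitely
generated. Then the natural maps
$$\ext^i_B(K,L)\rightarrow\Ext^i_B(K,L)\rightarrow\Ext^i_B(K,\widehat{L})$$
are isomorphisms for all $i$.
\end{Lem}
\begin{proof}
For $\gamma\in\tf^*$, let $L\langle\gamma\rangle$ be $L$ with the grading
$L\langle\gamma\rangle_\alpha=L_{\alpha+\gamma}$. Resolving $K$ by graded free modules of
finite rank, we see that $\Ext^i_B(K,L)$ is the direct sum, and $\Ext^i_B(K,\widehat{L})$
is the product, of the spaces $\ext^i_B(K,L\langle\gamma\rangle)$. We have to show that
these vanish for $\gamma\neq0$.

Pick $\xi\in\tf$ with $\langle\gamma,\xi\rangle\neq0$. Every graded module $M$ has an
endomorphism $z_M$ acting on $M_\alpha$ by $\Phi(\xi)-\langle\alpha,\xi\rangle$. It is
natural in $M$, so $z_K$ and $z_{L\langle\gamma\rangle}$ induce the same operator on
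$\ext^i_B(K,L\langle\gamma\rangle)$. Now $z_K$ is nilpotent, as $K$ is a finitely generated
weight module. On the other hand, $z_{L\langle\gamma\rangle}$ is invertible, being the sum
of $\langle\gamma,\xi\rangle$ and a locally nilpotent operator. So the space is zero.
\end{proof}

The point of the next lemma is that the sets $S_i$ do not depend on the modules.

\begin{Lem}\label{Lem:far}
Let $B=A^{\geqslant0,\nu}$. There are finite sets $S_0,S_1,\ldots\subset\tf^*$ with the
following property. If $K,L$ are weight $B$-modules, $K$ is finitely generated and
$\Ext^i_B(K,L)\neq0$, then $\beta-\alpha\in S_i$ for some weight $\alpha$ of $K$ and some
weight $\beta$ of $L$.
\end{Lem}
\begin{proof}
Since $B\otimes B^{opp}$ is Noetherian, the bimodule $B$ has a graded resolution with terms
$B\otimes V_i\otimes B$, where the $V_i$ are finite dimensional graded spaces. Let $S_i$ be
the set of weights of $V_i$. The resolution splits as a complex of right modules. So
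tensoring it with $K$ gives a graded free resolution $B\otimes V_\bullet\otimes K$ of $K$.
Hence $\Ext^i_B(K,L)=\ext^i_B(K,L)$ is a subquotient of the space of degree preserving
linear maps $V_i\otimes K\rightarrow L$.
\end{proof}

\section{Cross-walling functors}\label{S_CW}
\subsection{Definition}
Below, $\Hom$ without a subscript is taken in $D(A)$. For generic $\nu,\nu'$, the
{\it cross-walling functor} $\CW_{\nu\rightarrow\nu'}:\Dc_\nu\rightarrow\Dc_{\nu'}$ is the
restriction of $\iota^!_{\nu'}$ to $\Dc_\nu$. It is triangulated and depends only on the
two chambers. For $M\in\Dc_\nu$, the adjunction unit $\eta:M\rightarrow\iota^!_{\nu'}M$
induces bijections
\begin{equation}\label{eq:unit}
\eta^*:\Hom(\iota^!_{\nu'}M,N)\xrightarrow{\sim}\Hom(M,N),\qquad N\in\Dc_{\nu'}.
\end{equation}
Given generic $\nu_1,\ldots,\nu_k$ and $M\in\Dc_{\nu_1}$, we have the chain of units
\begin{equation}\label{eq:chain}
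M\rightarrow\iota^!_{\nu_2}M\rightarrow\iota^!_{\nu_3}\iota^!_{\nu_2}M\rightarrow\cdots
\rightarrow\iota^!_{\nu_{k-1}}\cdots\iota^!_{\nu_2}M.
\end{equation}
Applying $\iota^!_{\nu_k}$ to its composition gives a morphism of functors
\begin{equation}\label{eq:comp}
\CW_{\nu_1\rightarrow\nu_k}\rightarrow
\CW_{\nu_{k-1}\rightarrow\nu_k}\circ\cdots\circ\CW_{\nu_1\rightarrow\nu_2}.
\end{equation}

\subsection{Main result}
A sequence $\nu_1,\ldots,\nu_k$ of generic one-parameter subgroups is {\it reduced} if each
wall separates $\nu_i$ from $\nu_{i+1}$ for at most one $i$. Subsequences of a reduced
sequence are reduced. In \cite{L} the condition is written as
$\delta(\nu_1,\nu_k)=\sum_i\delta(\nu_i,\nu_{i+1})$, where $\delta(\nu,\nu')$ counts the
tangent weights positive on $\nu$ and negative on $\nu'$. The two conditions agree: tangent
weights come in opposite pairs, so $\delta(\nu,\nu')$ counts the walls between $\nu$ and
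$\nu'$, each with a fixed positive multiplicity.

\begin{Thm}[Losev]\label{Thm:main}
For all generic $\nu,\nu'$, the functor
$$\CW_{\nu\rightarrow\nu'}:D^b(\OCat_\nu(\A_\lambda^\theta))\rightarrow
D^b(\OCat_{\nu'}(\A_\lambda^\theta))$$
is an equivalence. For every reduced sequence $\nu_1,\ldots,\nu_k$, the morphism
(\ref{eq:comp}) is an isomorphism.
\end{Thm}

The Deligne groupoid is the fundamental groupoid of the complement to the complexified
walls, with one base point in each chamber. By \cite{D,S}, it is generated by one arrow for
each ordered pair of adjacent chambers, subject to the relations that identify any two
reduced sequences of adjacent chambers with the same ends. So the theorem has the following
consequence.

\begin{Cor}
The cross-walling functors define an action, up to isomorphism of functors, of the Deligne
groupoid on the categories $D^b(\OCat_\nu(\A_\lambda^\theta))$.
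\end{Cor}

We will deduce the theorem from two special cases.

\begin{Prop}\label{Prop:key}
Let $\nu,\nu',\nu''$ be generic.
\begin{enumerate}
\item If $\nu'=\nu+\nu''$, then the morphism
$\CW_{\nu\rightarrow\nu''}\rightarrow\CW_{\nu'\rightarrow\nu''}\circ\CW_{\nu\rightarrow\nu'}$
is an isomorphism.
\item The functor $\CW_{\nu\rightarrow-\nu}$ is an equivalence.
\end{enumerate}
\end{Prop}

\subsection{Proof of (1) of Proposition \ref{Prop:key}}
Since $\OCat_\nu$ generates $\Dc_\nu$ as a triangulated category, it suffices to check the
claim on a module $M\in\OCat_\nu$. Set $M':=\iota^!_{\nu'}M$ and let $\eta:M\rightarrow M'$
be the unit. By adjunction and the Yoneda lemma, $\iota^!_{\nu''}(\eta)$ is an isomorphism
if and only if
\begin{equation}\label{eq:goal}
\eta^*:\Hom(M',N)\rightarrow\Hom(M,N)
\end{equation}
is bijective for every $N\in\Dc_{\nu''}$. Set $B:=A^{\geqslant0,\nu'}$ and
$M^{\geqslant r}:=M^{\geqslant r,\nu'}$. By Lemma \ref{Lem:noeth}, the latter is a finitely
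generated weight $B$-module.

{\it Step 1}. Let $\kappa$ be $\nu'$ or $\nu''$, and let $E\in\Dc_\kappa$. We claim that
\begin{equation}\label{eq:vanish}
\Hom_{D(B)}(M^{\geqslant r},E)=0\quad\text{for }r\gg0.
\end{equation}
As $E$ has finitely many nonzero cohomology modules, we may assume that $E=L[i]$ with
$L\in\OCat_\kappa$ and $i\geqslant0$. Choose $c\geqslant0$ such that
$\deg_\nu\leqslant c$ on the weights of $M$ and $\deg_\kappa\leqslant c$ on the weights of
$L$. Every weight $\alpha$ of $M^{\geqslant r}$ satisfies
$$\deg_{\nu'}\alpha\geqslant r,\qquad
\deg_{\nu''}\alpha=\deg_{\nu'}\alpha-\deg_\nu\alpha\geqslant r-c.$$
So $\deg_\kappa(\beta-\alpha)\leqslant2c-r$ for every weight $\beta$ of $L$. For large $r$,
no such difference lies in the finite set $S_i$ that Lemma \ref{Lem:far} attaches to $B$.
This proves (\ref{eq:vanish}).

{\it Step 2}. For a given $r$, choose a resolution $F_\bullet\rightarrow M^{\geqslant r}$
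by graded free $B$-modules of finite rank. Form the complex
$$C_r:=[\cdots\rightarrow A\otimes_BF_1\rightarrow A\otimes_BF_0\rightarrow M]$$
of finitely generated graded $A$-modules, with $M$ in degree $0$. We claim that its
cohomology modules lie in $\OCat_{\nu'}$. As a complex of graded vector spaces, $C_r$
contains the acyclic subcomplex
$[\cdots\rightarrow F_1\rightarrow F_0\rightarrow M^{\geqslant r}]$. Each term of the
quotient is either $M/M^{\geqslant r}$ or a finite sum of copies of $A/B$ with shifted
gradings, and so is $\nu'$-bounded. Hence each $H^j(C_r)$ is $\nu'$-bounded, and Lemma
\ref{Lem:O} applies.

{\it Step 3}. Now fix $N\in\Dc_{\nu''}$. We have a distinguished triangle
$$A\otimes^L_BM^{\geqslant r}\rightarrow M\rightarrow C_r\xrightarrow{+1},$$
and $\Hom(A\otimes^L_BM^{\geqslant r},E)=\Hom_{D(B)}(M^{\geqslant r},E)$ for all
$E\in D(A)$. Choose $r$ such that (\ref{eq:vanish}) holds for the four objects
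$M',M'[-1],N,N[-1]$. Then $\Hom(C_r,E)\rightarrow\Hom(M,E)$ is bijective for $E=M'$ and for
$E=N$. Next, choose $m$ such that $M'$ and $N$ have no cohomology in degrees below $m$.
Replacing $C_r$ with its truncation $C:=\tau_{\geqslant m}C_r$ does not change the
morphisms to $M'$ or to $N$. By Step 2, $C\in\Dc_{\nu'}$. So we have a morphism
$\pi:M\rightarrow C$ to an object of $\Dc_{\nu'}$ such that
\begin{equation}\label{eq:pi}
\pi^*:\Hom(C,E)\xrightarrow{\sim}\Hom(M,E)\quad\text{for }E=M',N.
\end{equation}

{\it Step 4}. By (\ref{eq:pi}), there is $u:C\rightarrow M'$ with $u\pi=\eta$. By
(\ref{eq:unit}), there is $v:M'\rightarrow C$ with $v\eta=\pi$. Then $uv\eta=\eta$, so
$uv=\operatorname{id}_{M'}$, again by (\ref{eq:unit}). In the sequence
$$\Hom(C,N)\xrightarrow{v^*}\Hom(M',N)\xrightarrow{\eta^*}\Hom(M,N)$$
the first map is therefore surjective, while the composition is the bijection $\pi^*$.
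Hence both maps are bijective. The second one is (\ref{eq:goal}). \qed

\subsection{Proof of (2) of Proposition \ref{Prop:key}}
Following \cite[Section 7.5]{L}, we compare the long functor with the composition of two
dualities. Let $\Dc^{\mathrm{right}}_\nu\subset D(A^{opp})$ be the full subcategory of
complexes whose cohomology is bounded and lies in $\OCat_\nu(A^{opp})$.

{\it Step 1}. By Lemma \ref{Lem:gldim}, the functor $\DD:=R\Hom_A(\bullet,A)$ is an
anti-equivalence from $D^b(A\md)$ to $D^b(A^{opp}\md)$, and
$R\Hom_A(M,N)=\DD M\otimes^L_AN$ for $M\in D^b(A\md)$. If $M\in\OCat_\nu$, then
$\Ext^i_A(M,A)$ is a finitely generated graded right module. It has a good filtration whose
associated graded is a subquotient of $\Ext^i_{\C[X]}(\gr M,\C[X])$, see
\cite[Chapter 2]{Bj}. So it is supported on $\Supp M$, and lies in $\OCat_\nu(A^{opp})$ by
Lemma \ref{Lem:O}. The same applies to the quasi-inverse $R\Hom_{A^{opp}}(\bullet,A)$. Thus
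$\DD$ restricts to an anti-equivalence $\Dc_\nu\rightarrow\Dc^{\mathrm{right}}_\nu$.

{\it Step 2}. For a weight module $N$ with finite dimensional weight spaces, let
$N^\vee\subset N^*$ be the restricted dual, $(N^\vee)_\alpha:=(N_{-\alpha})^*$. This is an
exact duality between such modules over $A$ and over $A^{opp}$. It exchanges
$(-\nu)$-bounded modules with $\nu$-bounded ones, and
$$N^*=\widehat{N^\vee},\qquad (N^\vee)^*=\widehat{N}.$$
We claim that it restricts to an anti-equivalence
$\OCat_{-\nu}\rightarrow\OCat_\nu(A^{opp})$. By Lemma \ref{Lem:O}, only finite generation of
the duals needs checking.

A module $N\in\OCat_{-\nu}$ has finite length, and so does $N^\vee$. Conversely, let
$K\in\OCat_\nu(A^{opp})$. Pick a weight $\alpha_j$ in each of the finitely many simples of
$\OCat_{-\nu}$. Every finitely generated submodule of $K^\vee$ lies in $\OCat_{-\nu}$ and
has length at most $\sum_j\dim K_{-\alpha_j}$. So $K^\vee$ itself is finitely generated.

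{\it Step 3}. Let us show that
$\bullet^\vee:\Dc_{-\nu}=D^b(\OCat_{-\nu})\rightarrow\Dc^{\mathrm{right}}_\nu$ is an
anti-equivalence. For $K\in\Dc^{\mathrm{right}}_\nu$ and $N\in D^b(\OCat_{-\nu})$ there are
natural isomorphisms
\begin{equation}\label{eq:dual}
\begin{split}
\Hom_{D(A^{opp})}(K,N^\vee)&\cong\Hom_{D(A^{opp})}(K,N^*)\\
&\cong H^0(K\otimes^L_AN)^*\cong\Hom(N,K^*).
\end{split}
\end{equation}
The first is induced by $N^\vee\subset N^*$. It is bijective for shifts of modules by Lemma
\ref{Lem:Wigner}, and hence in general. The other two are the tensor-Hom adjunction.

Take $K=L^\vee$ with $L\in D^b(\OCat_{-\nu})$. Then the last space is
$\Hom(N,\widehat{L})$, which equals $\Hom(N,L)$ by Lemma \ref{Lem:Wigner}. The resulting
bijection $\Hom_{D(A^{opp})}(L^\vee,N^\vee)\cong\Hom(N,L)$ is natural in $N$ and matches the
identity maps when $N=L$. So it sends $f^\vee$ to $f$, and $\bullet^\vee$ is fully faithful.
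Its essential image is then a triangulated subcategory containing $\OCat_\nu(A^{opp})$, and
so is all of $\Dc^{\mathrm{right}}_\nu$.

{\it Step 4}. By Steps 1 and 3, there is an equivalence
$\mathcal{F}:\Dc_\nu\rightarrow\Dc_{-\nu}$ with $(\mathcal{F}M)^\vee\cong\DD M$. The bounded
derived category of a finite dimensional algebra of finite global dimension has a Serre
functor, \cite[Section I.4]{H}. So, by (2) of Proposition \ref{Prop:BLPW}, there is an
autoequivalence $\mathbb{S}$ of $\Dc_{-\nu}$ with natural isomorphisms
$\Hom(L,N)^*\cong\Hom(N,\mathbb{S}L)$. For $M\in\Dc_\nu$ and $N\in\Dc_{-\nu}$, formulas
(\ref{eq:dual}) and (\ref{eq:unit}) give natural isomorphisms
\begin{align*}
\Hom(N,\mathcal{F}M)&\cong\Hom_{D(A^{opp})}(\DD M,N^\vee)
\cong H^0(\DD M\otimes^L_AN)^*\cong\Hom(M,N)^*\\
&\cong\Hom(\CW_{\nu\rightarrow-\nu}M,N)^*
\cong\Hom(N,\mathbb{S}\,\CW_{\nu\rightarrow-\nu}M).
\end{align*}
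Therefore $\CW_{\nu\rightarrow-\nu}\cong\mathbb{S}^{-1}\circ\mathcal{F}$ is an
equivalence. \qed

\subsection{Proof of Theorem \ref{Thm:main}}
What remains is combinatorics of chambers.

{\it Step 1}. We first show that (\ref{eq:comp}) is an isomorphism for a reduced triple
$\nu,\nu',\nu''$. We use induction on the number $d$ of walls between $\nu'$ and $\nu''$.
For $d=0$ the claim is (\ref{eq:unit}).

Let $d=1$ and let $H$ be the wall in question. The segment from $\nu'$ to $\nu''$ meets $H$
in a rational point. Let $\nu_0$ be a one-parameter subgroup that is a positive multiple of
this point. For every other wall, $\nu_0$ lies strictly on the same side as $\nu'$ and
$\nu''$. Since the triple is reduced, $\nu$ and $\nu'$ lie on the same side of $H$. So, for
$m\gg0$, the one-parameter subgroups
$$2\nu,\qquad m\nu_0+\nu,\qquad m\nu_0-\nu$$
lie in the chambers of $\nu,\nu',\nu''$, respectively. The middle one is the sum of the
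other two, and (1) of Proposition \ref{Prop:key} applies.

Let $d>1$. Some facet of the chamber of $\nu''$ lies on a wall separating $\nu''$ from
$\nu'$. Pick $\kappa$ in the chamber on the other side of this facet. Then
$\nu,\nu',\kappa,\nu''$ is reduced. For $M\in\Dc_\nu$, naturality of the unit gives a
commutative square
$$\begin{CD}
M @>{\eta}>> \iota^!_{\nu'}M\\
@VVV @VVV\\
\iota^!_\kappa M @>{\iota^!_\kappa(\eta)}>> \iota^!_\kappa\iota^!_{\nu'}M.
\end{CD}$$
The bottom arrow is an isomorphism by the inductive hypothesis for $\nu,\nu',\kappa$. The
functor $\iota^!_{\nu''}$ makes the vertical arrows invertible, by the case $d=1$ for the
triples $\nu,\kappa,\nu''$ and $\nu',\kappa,\nu''$. So $\iota^!_{\nu''}(\eta)$ is an
isomorphism, as required.

{\it Step 2}. Let $\nu_1,\ldots,\nu_k$ be reduced. Step 1 for the triples
$\nu_i,\nu_{i+1},\nu_k$ shows that $\iota^!_{\nu_k}$ makes every arrow in (\ref{eq:chain})
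invertible. So (\ref{eq:comp}) is an isomorphism.

{\it Step 3}. Finally, let $\nu,\nu'$ be arbitrary generic one-parameter subgroups. As in
the theory of braid groups, \cite{D}, we extend this pair to a longest sequence on either
side. Every wall separates a chamber from its opposite, so the triples $\nu,\nu',-\nu$ and
$-\nu',\nu,\nu'$ are reduced. Hence
$$\CW_{\nu'\rightarrow-\nu}\circ\CW_{\nu\rightarrow\nu'}\cong\CW_{\nu\rightarrow-\nu},
\qquad
\CW_{\nu\rightarrow\nu'}\circ\CW_{-\nu'\rightarrow\nu}\cong\CW_{-\nu'\rightarrow\nu'}.$$
Both right hand sides are equivalences by (2) of Proposition \ref{Prop:key}. So
$\CW_{\nu\rightarrow\nu'}$ has a left and a right quasi-inverse, and is an
equivalence. \qed

\end{document}
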